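\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thmI}{Theorem}
\renewcommand{\thethmI}{\Alph{thmI}}
\newtheorem{corI}[thmI]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defI}[thmI]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\un}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{The critical exponent and optimal rigidity estimates for functionals penalizing simultaneous oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

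\begin{document}
\maketitle

\begin{abstract}
Goldman and Merlet introduced non-local energies $\E_p^{\te_1,\te_2}$ which vanish when a function on $\Om_1\times\Om_2\subset\R^{n_1}\times\R^{n_2}$ depends on only one of its two variables. We prove that the converse holds if and only if $p\ge\max(2,1+\te_1+\te_2)$. This settles their conjecture on the range $\te_1,\te_2>1$. We then quantify this rigidity for all exponents and all dimensions. We determine exactly when the critical energy controls the distance to the functions of one variable in $L^\infty$ and in $BV$. In particular, the $BV$ estimate fails whenever $n_1+n_2\ge3$. For bounded functions we also find the optimal stability exponent in every $L^q$.
\end{abstract}

\section{Introduction}
Let $\Om_1\subset\R^{n_1}$ and $\Om_2\subset\R^{n_2}$ be bounded domains (non-empty, open and connected), and let $\Om=\Om_1\times\Om_2$ and $n=n_1+n_2$. We denote by $S(\Om)$ the set of measurable functions $u:\Om\to\R$ which agree almost everywhere with a function of $x_1$ alone or with a function of $x_2$ alone. For such a function, one of the increments
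\[
u(x_1+z_1,x_2)-u(x),\qquad u(x_1,x_2+z_2)-u(x)
\]
is zero. In~\cite{GM1}, Goldman and Merlet built energies by averaging products of powers of these increments over small $z$. They asked when these energies characterize $S(\Om)$, and when they control the distance to it. We treat both questions in the whole range of parameters.

\subsection{Setting and earlier work}
Let $\rho\in L^1(\R^n)$ be a radial probability density supported in the unit ball, and let $\rho_\eps=\eps^{-n}\rho(\cdot/\eps)$. Fix $\te_1,\te_2>0$ and put $\te:=\te_1+\te_2$. For measurable $u$ and $p>0$, set
\begin{gather*}
J(x,z):=|u(x_1+z_1,x_2)-u(x)|^{\te_1}\,|u(x_1,x_2+z_2)-u(x)|^{\te_2},\\
\E_{\eps,p}(u):=\int_{\R^n}\rho_\eps(z)\int_{\Om_1^\eps\times\Om_2^\eps}\frac{J(x,z)}{|z|^p}\,dx\,dz,
\qquad \E_p(u):=\liminf_{\eps\downarrow0}\E_{\eps,p}(u),
\end{gather*}
where $\Om_l^\eps:=\{x_l:B_\eps(x_l)\subset\Om_l\}$. These are non-convex relatives of the functionals of Bourgain, Brezis and Mironescu~\cite{BBM}. For characteristic functions, similar quantities appear in the work of Goldman and Runa~\cite{GR} and of Daneri and Runa~\cite{DR} on stripe formation. The basic problem is to find the exponents $p$ such that
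\begin{equation}\label{question}
\E_p(u)=0\ \Longrightarrow\ u\in S(\Om)\qquad\text{for every measurable }u.
\end{equation}
Throughout the paper we write
\[
P:=\max(2,1+\te),\qquad \E:=\E_P.
\]
We have $\E_{\eps,p}\le\eps^{p'-p}\E_{\eps,p'}$ for $p<p'$. The ``corner'' $\un_{\{x_1>0,\,x_2>0\}}$ has finite energy for $p=2$, and the ``roof'' $\min(x_1,x_2)$ has finite energy for $p=1+\te$. Therefore~\eqref{question} fails for $p<P$, see~\cite[Proposition~2.2]{GM1}.

Conversely, \cite[Theorem~3.7]{GM1} proves~\eqref{question} for $p\ge P$ when $\min(\te_1,\te_2)\le1$. When $\te_1,\te_2>1$, that theorem requires $p\ge\te+\min(\te_1,\te_2)$, and the authors conjecture in their introduction that $p=1+\te$ is enough. For instance, in the quadratic case $\te_1=\te_2=2$ the known exponent is $6$ and the conjectured one is $5$.

The known bounds on the distance to $S(\Om)$ require $\te\le1$ and $\|u\|_\infty\le1$. They bound it by a multiple of $\E(u)+\E(u)^{1/2}$. The distance is measured in $L^\infty\cap BV$ if $n=2$, and in $L^{\hat n/(\hat n-1)}$ if $\hat n:=\max(n_1,n_2)\ge2$, see~\cite[Theorems~4.1 and~4.5]{GM1}. A $BV$ estimate for $n\ge3$ is left open there. The sequel~\cite{GM2} also concerns $\te\le1$. It describes the measure $\nabla_1\nabla_2u$, and refines the planar estimate to an $SBV$ estimate when $\te<1$.

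\subsection{Functions of vanishing energy}
Our first result proves the conjecture.

\begin{thmI}[Theorem~\ref{thm:zero}]\label{A}
Let $\te_1,\te_2>0$. If $u$ is measurable and $\E(u)=0$, then $u\in S(\Om)$. Hence~\eqref{question} holds if and only if $p\ge\max(2,1+\te)$.
\end{thmI}

For a bounded kernel we have $\rho_\eps(z)\le C|z|^{-n}\un_{\{|z|\le\eps\}}$. Dominated convergence then gives the following counterpart of~\cite[Corollary~3.8]{GM1}.

\begin{corI}
If $\displaystyle\int_\Om\int_\Om\frac{J(x,y-x)}{|y-x|^{n+P}}\,dx\,dy<\infty$, then $u\in S(\Om)$.
\end{corI}

The proof in~\cite{GM1} estimates the distribution $\nabla_1\nabla_2u$. We use planar topology instead. Sample $u$ on a grid. From any node, one can walk monotonically into a prescribed quadrant by always taking the direction in which $u$ varies little. The critical energy controls the variation of $u$ along such a walk. Walks started from suitable corners of a rectangle must cross. This shows that the energy controls the \emph{defect} $\Delta:=\min(a,b)$ of the rectangle with opposite vertices $x$ and $y$, where
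\begin{equation}\label{ab}
\begin{aligned}
a(x,y)&:=\max\big(|u(y_1,x_2)-u(x)|,\ |u(y)-u(x_1,y_2)|\big),\\
b(x,y)&:=\max\big(|u(x_1,y_2)-u(x)|,\ |u(y)-u(y_1,x_2)|\big).
\end{aligned}
\end{equation}

\subsection{Estimates of the distance to $S(\Om)$}
In this subsection $\Om_1$ and $\Om_2$ are Lipschitz domains. The energy turns out to behave like a tensor product of a $W^{1,p_1}$ energy on $\Om_1$ and a $W^{1,p_2}$ energy on $\Om_2$, with $p_1+p_2=P$.

\begin{defI}
Let
\[
\Pi:=\{\pp=(p_1,p_2):\ p_1+p_2=P,\ 1\le p_l\le1+\te_l\},\qquad
\gamma_l(\pp):=\Big(1-\frac{p_l}{n_l}\Big)_+.
\]
Thus $\Pi=\{(1,1)\}$ if $\te\le1$, and $\Pi$ is a segment if $\te>1$. A pair $(q_1,q_2)\in[\te,\infty]^2$ is \emph{admissible} if there is $\pp\in\Pi$ such that, for $l=1,2$,
\[
\te/q_l\ge\gamma_l(\pp),\qquad\text{and}\qquad q_l<\infty\ \text{ if }\ p_l=n_l\ge2.
\]
\end{defI}

We write $\|f\|_{q_1,q_2}:=\big\|\|f\|_{L^{q_2}(dx_2)}\big\|_{L^{q_1}(dx_1)}$. The main estimate is homogeneous, and it requires no integrability of $u$.

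\begin{thmI}[Theorem~\ref{thm:dec}]\label{D}
Let $(q_1,q_2)$ be admissible. Every measurable $u$ with $\E(u)<\infty$ can be written as $u(x)=c+u_1(x_1)+u_2(x_2)+w(x)$, with
\begin{equation}\label{main}
\|w\|_{q_1,q_2}+\big\|\min(|u_1|,|u_2|)\big\|_{q_1,q_2}\les\E(u)^{1/\te}.
\end{equation}
\end{thmI}

For a normed function space $Y$, let $\dist_Y(u):=\inf_{\bar u\in S(\Om)}\|u-\bar u\|_Y$. For the two norms of the planar estimate in~\cite{GM1}, we obtain necessary and sufficient conditions.

\begin{thmI}[Theorems~\ref{thm:Linfty} and~\ref{thm:BV}, Propositions~\ref{ex:Linfty} and~\ref{ex:BV}]\label{Ethm}~
\begin{itemize}
\item[(i)] The estimate $\dist_{L^\infty}(u)\les\E(u)^{1/\te}$ holds for all measurable $u$ if and only if
\begin{equation}\label{Hinfty}
n=2\qquad\text{or}\qquad\big[\,\te>n-1,\ \ \te_1>n_1-1\ \text{ and }\ \te_2>n_2-1\,\big].
\end{equation}
\item[(ii)] The estimate $\dist_{BV}(u)\les\E(u)^{1/\te}$ holds for all measurable $u$ if and only if
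\begin{equation}\label{HBV}
n=2\qquad\text{and}\qquad\max(\te_1,\te_2)\le1.
\end{equation}
\end{itemize}
In each case, if the condition fails, there are functions bounded by $1$ whose energy tends to zero while their distance to $S(\Om)$ does not.
\end{thmI}

The power $1/\te$ is forced by homogeneity. For $n=2$ and $\te\le1$, it replaces the power $1/2$ which governs the bound of~\cite{GM1} at small energy.

In $L^q$, bounded functions always satisfy a stability estimate. For $1\le q<\infty$ and $\pp\in\Pi$, put
\[
\kappa_1(\pp):=q\gamma_1(\pp)+\max(\te,q\gamma_2(\pp)),\qquad
\kappa_2(\pp):=q\gamma_2(\pp)+\max(\te,q\gamma_1(\pp)),
\]
and $\kappa^*:=\max\big(\min_\Pi\kappa_1,\ \min_\Pi\kappa_2\big)$.

\begin{thmI}[Theorem~\ref{thm:Lq} and Proposition~\ref{ex:Lq}]\label{Fthm}
The estimate
\begin{equation}\label{Lq}
\dist_{L^q}(u)^{\kappa}\les\E(u)\qquad\text{whenever }\|u\|_\infty\le1
\end{equation}
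is true for $\kappa>\kappa^*$ and false for $0<\kappa<\kappa^*$. It is also true for $\kappa=\kappa^*$, except possibly when
\begin{equation}\label{exc}
\te\ge2\ \text{ and, for some $l$, }\quad\min(\te,1+\te_l)=n_l\quad\text{or}\quad q(n-1-\te)=\te n_l.
\end{equation}
\end{thmI}

We do not decide the endpoint $\kappa=\kappa^*$ in the borderline cases~\eqref{exc}.

To compare with~\cite[Theorem~4.5]{GM1}, take $\te\le1$, $n_1\ge\max(n_2,2)$ and $q=n_1/(n_1-1)$. Then
\[
\kappa^*=1+\max\Big(\te,\frac{1-1/n_2}{1-1/n_1}\Big)\le2.
\]
So the power $1/2$ found there is optimal if $\te=1$ or $n_1=n_2$, and Theorem~\ref{Fthm} improves it in every other case. That result is stated for extension domains, whereas we work with Lipschitz domains.

\subsection{Notation}
We write $A\les B$ if $A\le CB$, where $C$ depends only on $\Om_1$, $\Om_2$ and the exponents in the statement. We always fix an everywhere finite Borel representative of $u$. With $a$ and $b$ as in~\eqref{ab}, we set
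\[
\Delta:=\min(a,b),\qquad\om:=a^{\te_1}b^{\te_2}.
\]
These quantities depend only on the unordered pairs $e_1=\{x_1,y_1\}$ and $e_2=\{x_2,y_2\}$, so we also write $\om(e_1,e_2)$, and so on. Increments in $x_1$ are called horizontal, and increments in $x_2$ vertical. Lebesgue exponents may be smaller than $1$.

\subsection{Plan of the paper}
Section~\ref{S:ex} contains the counter-examples. In Section~\ref{S:zero} we bound the defect by the energy and prove Theorem~\ref{A}. Section~\ref{S:quant} proves Theorem~\ref{D} and the positive parts of Theorems~\ref{Ethm} and~\ref{Fthm}. The last two sections do not depend on Section~\ref{S:ex}.

\section{Crosses and counter-examples}\label{S:ex}
After a translation and a dilation, we may assume that each $\Om_l$ contains the ball $B_2$ centered at the origin. For $0<2s\le r\le1$, define in any dimension
\[
f_{r,s}(\xi):=\un_{B_r}(\xi)\quad\text{if }\te\le1,\qquad
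f_{r,s}(\xi):=\min\Big(1,\frac{(r-|\xi|)_+}s\Big)\quad\text{if }\te>1.
\]
A \emph{cross} is a function $v(x)=\max(f_1(x_1),f_2(x_2))$ with $f_l=f_{r_l,s_l}$. Its singularities are the corners and roofs of~\cite{GM1}. We write $\overline\E:=\limsup_{\eps\downarrow0}\E_{\eps,P}$.

\begin{lemma}\label{lem:cross}
A cross with $s_1\le s_2$ satisfies
\begin{equation}\label{cross1}
\overline\E(v)\les r_1^{n_1-1}r_2^{n_2-1}\times
\begin{cases}1&\text{if }\te\le1,\\ s_1^{-\te_1}s_2^{1-\te_2}&\text{if }\te>1.\end{cases}
\end{equation}
For any $r_1,r_2\in(0,1]$, one can choose $s_1,s_2$ such that
\begin{equation}\label{cross2}
\overline\E(v)\les\max_{\pp\in\Pi}\,r_1^{n_1-p_1}r_2^{n_2-p_2}.
\end{equation}
Finally, the energy of a multiple of a cross is unchanged if one adds to it a measurable function of $x_l$ which vanishes outside $B_{r_l/4}$, for one $l\in\{1,2\}$.
\end{lemma}

\begin{proof}
Let $|z|\le s_1$ and suppose that $J(x,z)\ne0$. Then $f_l(x_l+z_l)\ne f_l(x_l)$ for $l=1,2$. If $\te\le1$, each $x_l$ lies within $|z|$ of $\partial B_{r_l}$, and~\eqref{cross1} follows.

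If $\te>1$, then $r_l-s_l-|z|\le|x_l|\le r_l+|z|$. Moreover $|f_1(x_1)-f_2(x_2)|\le|z|/s_1$, since otherwise one of the two increments of $v$ vanishes. So $|x_1|$ lies in an interval of length $3s_1$ and, given $x_1$, $|x_2|$ lies in an interval of length $4s_2|z|/s_1$. These points $x$ form a set of measure $\les r_1^{n_1-1}r_2^{n_2-1}s_2|z|$. On this set $J\le s_1^{-\te_1}s_2^{-\te_2}|z|^\te$, which proves~\eqref{cross1}.

For~\eqref{cross2} we may assume $\te>1$ and, by symmetry, $r_1\le r_2$. Take $s_1=r_1/2$. If $\te_2\le1$, the choice $s_2=s_1$ gives the bound with $\pp=(\te,1)\in\Pi$. If $\te_2>1$, the choice $s_2=r_2/2$ gives it with $\pp=(1+\te_1,\te_2)\in\Pi$.

For the last assertion, let $l=1$ and $|z|<r_1/4$. If $|x_1|<r_1/2$, the vertical increment vanishes both before and after the modification. If $|x_1|\ge r_1/2$, the modification changes neither increment.
\end{proof}

\begin{proposition}\label{ex:Lq}
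Estimate~\eqref{Lq} fails for $0<\kappa<\kappa^*$.
\end{proposition}

\begin{proof}
By symmetry, assume $\kappa^*=\min_\Pi\kappa_1$. For $\sigma\in[0,1]^2$ and $\pp\in\Pi$, put
\[
G(\sigma,\pp):=q\sigma_1\Big(1-\frac{p_1}{n_1}\Big)+q\sigma_2\Big(1-\frac{p_2}{n_2}\Big)+\te(1-\sigma_2).
\]
This function is affine in each of its two arguments, and $\max_\sigma G(\sigma,\pp)=\kappa_1(\pp)$. By the minimax theorem, there is $\sigma$ such that $G(\sigma,\pp)\ge\kappa^*$ for all $\pp\in\Pi$.

For $\delta\in(0,1)$, let $r_l:=\delta^{q\sigma_l/n_l}$ and $A:=\delta^{1-\sigma_2}$. Let $v$ be a cross satisfying~\eqref{cross2}, and set
\[
u:=Av+(1-A)\un_{B_{r_1/4}}(x_1).
\]
Then $0\le u\le1$, and Lemma~\ref{lem:cross} gives $\E(u)\les\max_\Pi\delta^{G(\sigma,\pp)}\le\delta^{\kappa^*}$.

For $1<|x_2|<2$, the function $u(\cdot,x_2)$ equals $1$ on $B_{r_1/4}$ and $0$ on $B_2\setminus B_1$. Hence the $L^q$ distance from $u$ to the functions of $x_2$ is $\gtrsim r_1^{n_1/q}\ge\delta$. In the same way, its distance to the functions of $x_1$ is $\gtrsim Ar_2^{n_2/q}=\delta$. We conclude by letting $\delta\downarrow0$.
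\end{proof}

\begin{remark}
The bound on $\|u\|_\infty$ cannot in general be dropped from~\eqref{Lq}. For example, let $\te\le1$, $n_1\ge2$, $r_2=1$ and $u=v+r_1^{-n_1/q}\un_{B_{r_1/4}}(x_1)$. Then $\E(u)\to0$ as $r_1\downarrow0$, while $\dist_{L^q}(u)\gtrsim1$.
\end{remark}

\begin{proposition}\label{ex:Linfty}
If~\eqref{Hinfty} fails, there are functions $0\le u\le1$ of arbitrarily small energy with $\dist_{L^\infty}(u)\ge1/2$.
\end{proposition}

\begin{proof}
An average of finitely many crosses vanishes where $|x_1|,|x_2|>1$, and equals $1$ where $|x_1|$ or $|x_2|$ is small. Its $L^\infty$ distance to $S(\Om)$ is therefore at least $1/2$. We have $n\ge3$, so for $\te\le1$ it suffices to take a single cross with $r_1=r_2\downarrow0$.

Let $\te>1$. We take $u=K^{-1}\sum_{k=1}^Kv_k$, where the $v_k$ are crosses with radii $r_l^k$ decreasing in $k$. We require that, for each $l$, the annuli $A_l^k:=\{r_l^k-s_l^k\le|x_l|\le r_l^k\}$ be pairwise disjoint. For small $z$, if $J(x,z)\neq0$, then $x_1$ is near some $A_1^k$ and $x_2$ is near some $A_2^j$. Only $v_k$ contributes to the horizontal increment. If $j>k$, then $v_k(\cdot,x_2)\equiv1$ and this increment vanishes. The case $j<k$ is excluded in the same way. Thus $j=k$, and
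\[
\E(u)\le K^{-\te}\sum_{k=1}^K\overline\E(v_k).
\]
If $\te\le n-1$, choose $r_l^k=2s_l^k=4^{-k}$. Then $\overline\E(v_k)\les1$ by~\eqref{cross1}, so $\E(u)\les K^{1-\te}$. Otherwise we may assume $\te_1\le n_1-1$, and we choose
\[
r_1^k=2s_1^k=\frac{4^{-k}}K,\qquad r_2^k=1-\frac k{2K},\qquad s_2^k=\frac1{4K}.
\]
Then $\overline\E(v_k)\les K^{\te_2-1}$, so $\E(u)\les K^{-\te_1}$. In both cases $\E(u)\to0$ as $K\to\infty$.
\end{proof}

\begin{proposition}\label{ex:BV}
If~\eqref{HBV} fails, there is a family of functions with $\|u\|_\infty\to0$, $\E(u)\to0$ and $\dist_{BV}(u)\to\infty$.
\end{proposition}

\begin{proof}
By symmetry, assume $n_2\ge2$ or $\te_2>1$. Let $r>0$ be small. Put $r_2:=r$ if $n_2\ge2$, and $r_2:=1$ otherwise. Let $t$ be the first coordinate of $x_1$, and let $Z\subset B_{r_2/4}\subset\R^{n_2}$ be a measurable set of infinite perimeter. With $A:=r|\log r|$, define
\[
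u(x):=A\max\Big(\sum_{j\in\Z}f_{r,r/2}(t-4jr),\ f_{r_2,r_2/2}(x_2)\Big)+A\un_Z(x_2).
\]
The proof of Lemma~\ref{lem:cross} applies in each of the $O(1/r)$ slabs $\{|t-4jr|\le2r\}$ meeting $\Om$, with the factor $r_1^{n_1-1}$ replaced by a constant. It gives
\[
\E(u)\les
\begin{cases}
A^\te r^{n_2-2}&\text{if }n_2\ge2\text{ and }\te\le1,\\
(A/r)^\te\, r^{n_2-1}&\text{if }n_2\ge2\text{ and }\te>1,\\
(A/r)^\te\, r^{\te_2-1}&\text{if }n_2=1\text{ and }\te_2>1.
\end{cases}
\]
Thus $\E(u)\to0$ as $r\downarrow0$. If $\bar u$ depends only on $x_1$, then $u-\bar u\notin BV(\Om)$, by the choice of $Z$. If $\bar u$ depends only on $x_2$ and $u-\bar u\in BV(\Om)$, then
\[
|\nabla(u-\bar u)|(\Om)\ge|\partial_tu|(\Om)\gtrsim A/r=|\log r|.\qedhere
\]
\end{proof}

\section{Rigidity at zero energy}\label{S:zero}
We begin with a planar grid, where the main idea appears. Let $x,y\in\Om$. For $l=1,2$, take any finite sequence $x_l=\xi_l^0,\xi_l^1,\dots,\xi_l^{N_l}=y_l$ in $\Om_l$, with $N_l\ge1$. For $1\le i\le N_1$ and $1\le j\le N_2$, let $a_{ij}$, $b_{ij}$, $\Delta_{ij}$ and $\om_{ij}$ be the values of $a$, $b$, $\Delta$ and $\om$ on the \emph{cell} $\{\xi_1^{i-1},\xi_1^i\}\times\{\xi_2^{j-1},\xi_2^j\}$.

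\begin{lemma}\label{lem:crossing}
Let $s_i,t_j\ge0$ be such that every cell satisfies $a_{ij}\le s_i$ or $b_{ij}\le t_j$. Then
\[
\Delta(x,y)\le2L,\qquad\text{where }L:=\sum_is_i+\sum_jt_j.
\]
\end{lemma}

\begin{proof}
Put $v(i,j):=u(\xi_1^i,\xi_2^j)$ on $\{0,\dots,N_1\}\times\{0,\dots,N_2\}$. A horizontal side and a vertical side of a rectangle always share a vertex. After reflecting the grid, we may therefore assume that
\begin{equation}\label{corner}
\Delta(x,y)=\min\big(|v(N_1,0)-v(0,0)|,\ |v(0,N_2)-v(0,0)|\big).
\end{equation}
Call the edge from $(i-1,j)$ to $(i,j)$ \emph{cheap} if $v$ changes by at most $s_i$ along it. Call the edge from $(i,j-1)$ to $(i,j)$ cheap if $v$ changes by at most $t_j$ along it. In each cell, both horizontal edges or both vertical edges are cheap. So every vertex of a cell belongs to a cheap edge of that cell. Moreover, the oscillation of $v$ along a path of cheap edges which is monotone in both coordinates is at most $L$.

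Start from $(0,0)$ and move right or up along cheap edges, until the top side or the right side is reached. Call this path $\Gamma$. Exchanging the coordinates if necessary, we assume that it ends on the top side. Next, start from $(0,N_2)$ and move right or down along cheap edges, until the bottom side or the right side is reached. Call this path $\Gamma'$.

We claim that $\Gamma$ and $\Gamma'$ share a vertex. Let $m(j)$ be the least $i$ with $(i,j)\in\Gamma$, and let $W:=\{(i,j):i<m(j)\}$. For $j\geq1$, the path $\Gamma$ contains all the vertices $(i,j-1)$ with $m(j-1)\le i\le m(j)$. Hence a step to the right or downwards from $W$ ends in $W\cup\Gamma$. Now $\Gamma'$ starts in $W\cup\Gamma$. It ends outside $W$, because $W$ meets neither the bottom side nor the right side. This proves the claim.

It follows that $|v(0,N_2)-v(0,0)|\le2L$, and we conclude by~\eqref{corner}.
\end{proof}

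We next choose $s_i$ and $t_j$ in terms of the energy.

\begin{lemma}\label{lem:weights}
Let $\pp\in\Pi$, and let $\lambda_i,\mu_j>0$ satisfy $\sum_i\lambda_i=\sum_j\mu_j=1$. Then
\begin{equation}\label{weights}
\Delta(x,y)^\te\le8^\te\sum_{i,j}\lambda_i^{1-p_1}\mu_j^{1-p_2}\,\om_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
Take any $T>0$ such that $T^\te$ is at least the sum in~\eqref{weights}. Let $\mathcal B$ be the set of cells with $a_{ij}>T\lambda_i$ and $b_{ij}>T\mu_j$. We claim that
\begin{equation}\label{bad}
\sum_{(i,j)\in\mathcal B}\Delta_{ij}\le T.
\end{equation}
If $\te\le1$, then $\pp=(1,1)$ and $(\sum\Delta_{ij})^\te\le\sum\Delta_{ij}^\te\le\sum\om_{ij}\le T^\te$. If $\te>1$, the numbers $\alpha_l:=1+\te_l-p_l$ are non-negative and their sum is $1$. So for $(i,j)\in\mathcal B$,
\[
\Delta_{ij}\le a_{ij}^{\alpha_1}b_{ij}^{\alpha_2}=a_{ij}^{1-p_1}b_{ij}^{1-p_2}\om_{ij}\le T^{1-\te}\lambda_i^{1-p_1}\mu_j^{1-p_2}\om_{ij}.
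\]
Summing gives~\eqref{bad}. The numbers
\[
s_i:=T\lambda_i+\sum_{j:\,(i,j)\in\mathcal B}\Delta_{ij},\qquad t_j:=T\mu_j+\sum_{i:\,(i,j)\in\mathcal B}\Delta_{ij}
\]
satisfy the hypothesis of Lemma~\ref{lem:crossing}, with $L\le4T$. Hence $\Delta(x,y)\le8T$.
\end{proof}

For $N_1=N_2=N$ and uniform weights, \eqref{weights} reads $\Delta^\te\le8^\te N^{P-2}\sum\om_{ij}$. The right-hand side is a discrete version of the planar energy with exponent $P$. To treat all dimensions, we will optimize over the two sequences and over the weights. For the weights we use the identity
\begin{equation}\label{opt}
\inf\Big\{\sum_i\lambda_i^{1-p}c_i:\ \lambda_i>0,\ \sum_i\lambda_i=1\Big\}=\Big(\sum_ic_i^{1/p}\Big)^p\qquad(c_i\ge0,\ p\ge1).
\end{equation}
The lower bound is H\"older's inequality. For the upper bound, take $\lambda_i$ proportional to $c_i^{1/p}+\eta$ and let $\eta\downarrow0$.

\medskip
We now discretize the energy. Let $U\subset\R^m$ be a bounded domain. Take the image of $h\Z^m$ under an isometry, and keep those closed cubes of this lattice which meet $U$. Their vertices and edges form a finite connected graph $(V,E)$, which we call a \emph{grid on $U$ of mesh $h$}. We denote by $\pi:U\to V$ the nearest vertex map, which is defined almost everywhere.

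Let $U_l\Subset\Om_l$ be domains, and let $(V_l,E_l)$ be grids on them with small meshes $h_l$. We put $\pi(x):=(\pi_1(x_1),\pi_2(x_2))$ and
\[
\F:=h_1^{n-P}\sum_{e_1\in E_1}\sum_{e_2\in E_2}\om(e_1,e_2).
\]
The averaging over rotations in the next proof comes from~\cite[Lemma~3.4]{GM1}.

\begin{lemma}\label{lem:grid}
Assume $\E(u)<\infty$. There is a sequence of pairs of grids on $U_1$ and $U_2$, with $h_1\to0$ and $h_1/2\le h_2\le2h_1$, such that
\[
u\circ\pi\to u\ \text{ a.e. in }U_1\times U_2,\qquad\limsup\F\le C\,\E(u).
\]
The constant $C$ depends only on $n_1$, $n_2$ and $\te$.
\end{lemma}

\begin{proof}
Let $K\subset\Om$ be a compact neighborhood of $\overline{U_1\times U_2}$, and let
\[
W(z):=|z|^{-P}\int_K\om(x,x+z)\,dx.
\]
The number $\om(x,x+z)$ is the largest of the four values of $J$ attached to the vertices of the rectangle, with increments $(\pm z_1,\pm z_2)$. Since $\rho$ is radial, we get $\int\rho_\eps W\le4\E_{\eps,P}(u)$ for small $\eps$.

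Let $z$ be random with law $\rho_\eps\,dz$ conditioned on $|z_1|/2\le|z_2|\le2|z_1|$. This event has a positive probability which depends only on $n_1$ and $n_2$. Put $h_l:=|z_l|$, and choose $R_l\in O(n_l)$ uniformly, independently of each other and of $z$. For any unit vectors $\nu_l\in\R^{n_l}$, the point $(h_1R_1\nu_1,h_2R_2\nu_2)$ has the same law as $z$. Thus we can fix $z$, $R_1$ and $R_2$ such that
\[
\sum_{\nu_1,\nu_2}W(h_1R_1\nu_1,h_2R_2\nu_2)\le C\,\E_{\eps,P}(u),
\]
where $\nu_l$ runs over the canonical basis of $\R^{n_l}$.

Translate the lattice $h_1R_1\Z^{n_1}\times h_2R_2\Z^{n_2}$ by a vector chosen uniformly in a period cell. This cell has volume $h_1^{n_1}h_2^{n_2}$, so by Fubini's theorem the mean of $\F$ is at most $C\E_{\eps,P}(u)$. For fixed $x$, the vector $\pi(x)-x$ is uniformly distributed in the centered period cell. Since translations are continuous in measure, the mean of
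\[
\int_{U_1\times U_2}\min(1,|u\circ\pi-u|)\,dx
\]
tends to $0$ with $\eps$. By Markov's inequality, there is a translation for which both this integral and $\F$ are at most three times their means. Finally, let $\eps\downarrow0$ along a sequence realizing $\E(u)$, and extract a subsequence along which $u\circ\pi$ converges almost everywhere.
\end{proof}

We need subdomains with uniform Sobolev constants. Let $O\subset\R^m$ be a bounded Lipschitz domain. Cover $\partial O$ by finitely many charts in which $O$ is a Lipschitz epigraph in a direction $\nu_i$. Let $\chi_i\ge0$ be smooth functions, compactly supported in these charts, with $\sum\chi_i>0$ on $\partial O$. For small $t>0$, the map $\Phi_t:=\mathrm{id}+t\sum\chi_i\nu_i$ is a $2$-bi-Lipschitz diffeomorphism of $\R^m$. Adding the vectors $t\chi_i(x)\nu_i$ to $x$ one at a time shows that $\Phi_t(\overline O)\subset O$.

We call the sets $\Phi_t(O)$ the \emph{inner approximations} of $O$. Every compact subset of $O$ lies in $\Phi_t(O)$ for small $t$, and we may assume that they all contain a fixed ball $B$. By a change of variables, they satisfy the Sobolev--Poincar\'e inequalities of $O$ with constants independent of $t$.

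Given a grid $(V,E)$ and $g:E\to[0,\infty)$, let $D_g(\xi,\zeta)$ be the minimum of $\sum_{e\in\Gamma}g(e)$ over all paths $\Gamma$ from $\xi$ to $\zeta$. The next lemma combines two standard devices: the counting of canonical paths (see~\cite{DS}), and the fact that $g$ is an upper gradient of $D_g$ (see~\cite{HK}).

\begin{lemma}\label{lem:sob}
Let $1\le p<\infty$ and $p\le r\le\infty$ satisfy $1/r\ge1/p-1/m$, with $r<\infty$ if $p=m\ge2$. Let $(V,E)$ be a grid of small mesh $h$ on an inner approximation $U$ of $O$. Then, for every $g:E\to[0,\infty)$,
\[
\|D_g(\pi(\cdot),\pi(\cdot))\|_{L^r(U\times U)}^p\le C\,h^{m-p}\sum_{e\in E}g(e)^p,
\]
where $C$ depends only on $O$, $p$ and $r$.
\end{lemma}

\begin{proof}
Put $M:=h^{m/p-1}\|g\|_{\ell^p}$. Choose a cube $Q\subset B$ which is a union of lattice cubes and contains $N^m$ vertices, with $Nh$ comparable to $1$. Join each ordered pair of vertices of $Q$ by adjusting the coordinates one after the other. Each edge is used by at most $N^{m+1}$ pairs. So for some vertex $o$, the function $f:=D_g(\cdot,o)$ satisfies
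\[
N^{-m}\sum_{\xi\in V\cap Q}f(\xi)\le N^{1-m}\sum_{e\in E}g(e)\le CM.
\]
In the last step we used H\"older's inequality and $\#E\le Ch^{-m}$.

The function $f$ changes by at most $g(e)$ along an edge $e$. Let $\hat f$ be its multilinear interpolation. On each lattice cube, $h|\nabla\hat f|$ and $|\hat f-f\circ\pi|$ are bounded by the sum of $g$ over the edges of that cube. Consequently,
\begin{gather*}
\|\nabla\hat f\|_{L^p(U)}+\|\hat f\|_{L^1(Q)}\le CM,\\
\|\hat f-f\circ\pi\|_{L^r(U)}\le Ch^{m/r}\|g\|_{\ell^r}\le Ch^{m/r}\|g\|_{\ell^p}\le CM.
\end{gather*}
Since $|Q|$ is bounded below, the Sobolev--Poincar\'e inequality gives $\|\hat f\|_{L^r(U)}\le CM$. Hence $\|f\circ\pi\|_{L^r(U)}\le CM$, and the lemma follows from $D_g(\xi,\zeta)\le f(\xi)+f(\zeta)$.
\end{proof}

We can now bound the defect by the energy.

\begin{proposition}\label{prop:defect}
Let $\Om_1,\Om_2$ be Lipschitz and let $(q_1,q_2)$ be admissible. For every measurable $u$,
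\begin{equation}\label{defect}
\Big\|\,\|\Delta\|_{L^{q_2}(\Om_2\times\Om_2,\,dx_2dy_2)}\Big\|_{L^{q_1}(\Om_1\times\Om_1,\,dx_1dy_1)}\les\E(u)^{1/\te}.
\end{equation}
The same estimate holds with the two norms taken in the opposite order.
\end{proposition}

\begin{proof}
By symmetry it suffices to prove~\eqref{defect}, and we may assume $\E(u)<\infty$. Take $\pp\in\Pi$ as in the definition of admissibility, and put $r_l:=p_lq_l/\te$. Then $(m,p,r)=(n_l,p_l,r_l)$ satisfies the assumptions of Lemma~\ref{lem:sob}. Let $U_l$ be an inner approximation of $\Om_l$, and consider a pair of grids from Lemma~\ref{lem:grid}.

\emph{Step 1. The second variable.} For $x_1,y_1\in V_1$, define
\[
\Psi(x_1,y_1):=\big\|\Delta\big((x_1,\pi_2(x_2)),(y_1,\pi_2(y_2))\big)\big\|_{L^{q_2}(U_2\times U_2)}.
\]
This vanishes if $x_1=y_1$. Otherwise, fix a path from $x_1$ to $y_1$, with edges $e_1^i$, and fix weights $\lambda_i>0$ with sum $1$. Define $g_2$ on $E_2$ by
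\[
g_2(e_2)^{p_2}:=\sum_i\lambda_i^{1-p_1}\om(e_1^i,e_2).
\]
For $x_2,y_2\in V_2$, apply Lemma~\ref{lem:weights} to this path and to an arbitrary path from $x_2$ to $y_2$. Minimizing over the weights $\mu_j$ by~\eqref{opt}, and then over the second path, we find
\[
\Delta(x,y)^\te\le8^\te D_{g_2}(x_2,y_2)^{p_2}.
\]
Since $g_2$ does not depend on $(x_2,y_2)$, Lemma~\ref{lem:sob} gives
\begin{equation}\label{step1}
\Psi(x_1,y_1)^\te\les h_2^{n_2-p_2}\sum_{e_2\in E_2}g_2(e_2)^{p_2}=\sum_i\lambda_i^{1-p_1}g_1(e_1^i)^{p_1},
\end{equation}
where $g_1(e_1)^{p_1}:=h_2^{n_2-p_2}\sum_{e_2\in E_2}\om(e_1,e_2)$.

\emph{Step 2. The first variable.} Minimizing~\eqref{step1} over the weights and over the path gives $\Psi^\te\les D_{g_1}^{p_1}$. We apply Lemma~\ref{lem:sob} again and use $p_1+p_2=P$:
\[
\|\Psi(\pi_1(\cdot),\pi_1(\cdot))\|_{L^{q_1}(U_1\times U_1)}^\te\les h_1^{n_1-p_1}h_2^{n_2-p_2}\sum_{e_1,e_2}\om(e_1,e_2)\les\F.
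\]

\emph{Step 3. Passage to the limit.} Along the sequence of grids, $u\circ\pi\to u$ almost everywhere. Hence $\Delta(\pi(x),\pi(y))\to\Delta(x,y)$ for almost every pair $(x,y)$. Fatou's lemma, which also holds for the $L^\infty$ norm, gives~\eqref{defect} with $U_l$ in place of $\Om_l$ on the left. The constant does not depend on $U_l$. We let $U_l$ exhaust $\Om_l$ and apply Fatou's lemma once more.
\end{proof}

To pass from $\Delta$ back to $u$, we use a pointwise version of the decomposition in~\cite[Section~4]{GM1}. Given a base point $y\in\Om$, let
\begin{equation}\label{dec}
\begin{gathered}
c:=u(y),\qquad u_1(x_1):=u(x_1,y_2)-u(y),\qquad u_2(x_2):=u(y_1,x_2)-u(y),\\
w(x):=u(x)-u(x_1,y_2)-u(y_1,x_2)+u(y).
\end{gathered}
\end{equation}
Then $u=c+u_1+u_2+w$. The number $w(x)$ is the difference of the two horizontal increments of the rectangle, and also of the two vertical ones. Therefore
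\begin{equation}\label{pointwise}
|w(x)|\le2\Delta(x,y),\qquad\min(|u_1(x_1)|,|u_2(x_2)|)\le\Delta(x,y).
\end{equation}

\begin{theorem}[Theorem~\ref{A}]\label{thm:zero}
Let $\Om_1,\Om_2$ be arbitrary bounded domains. If $u$ is measurable and $\E(u)=0$, then $u\in S(\Om)$.
\end{theorem}

\begin{proof}
Each $\Om_l$ is an increasing union of smooth subdomains, and the energy of $u$ vanishes on their products. The pair $(\te,\te)$ is admissible, so Proposition~\ref{prop:defect} shows that $\Delta=0$ almost everywhere in $\Om\times\Om$. Choose $y$ such that $\Delta(\cdot,y)=0$ almost everywhere. By~\eqref{pointwise}, $w=0$ almost everywhere and the set $\{u_1\ne0\}\times\{u_2\ne0\}$ is negligible. So $u_1$ or $u_2$ vanishes almost everywhere, and $u\in S(\Om)$.
\end{proof}

\section{Quantitative estimates of the distance to $S(\Om)$}\label{S:quant}
In this section $\Om_1$ and $\Om_2$ are Lipschitz, and $u$ is measurable with $\E(u)<\infty$.

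\begin{theorem}[Theorem~\ref{D}]\label{thm:dec}
Let $(q_1,q_2)$ be admissible. The decomposition~\eqref{dec} satisfies~\eqref{main} for every base point $y$ outside a set of measure at most $|\Om|/3$.
\end{theorem}

\begin{proof}
Suppose first that $q_1\le q_2$. By Fubini's theorem and H\"older's inequality in $y_2$, the $L^{q_1}(\Om)$ norm of $y\mapsto\|\Delta(\cdot,y)\|_{q_1,q_2}$ is bounded by a constant times the left-hand side of~\eqref{defect}. By Chebyshev's inequality,
\[
\|\Delta(\cdot,y)\|_{q_1,q_2}\les\E(u)^{1/\te}
\]
outside a set of measure at most $|\Om|/3$. If $q_1>q_2$, the same argument bounds the mixed norm taken in the opposite order. That norm dominates $\|\cdot\|_{q_1,q_2}$, by Minkowski's integral inequality with exponent $q_1/q_2$. In both cases we conclude by~\eqref{pointwise}.
\end{proof}

\begin{theorem}[Theorem~\ref{Ethm}~(i)]\label{thm:Linfty}
If~\eqref{Hinfty} holds, then $\dist_{L^\infty}(u)\les\E(u)^{1/\te}$.
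\end{theorem}

\begin{proof}
The pair $(\infty,\infty)$ is admissible. This is clear if $n=2$. If $n\ge3$, then~\eqref{Hinfty} gives $n_l<1+\te_l$ and $n<P<2+\te$. So the line $p_1+p_2=P$ meets the open box $(n_1,1+\te_1)\times(n_2,1+\te_2)$, as required. By Theorem~\ref{thm:dec},
\[
\dist_{L^\infty}(u)\le\|w\|_\infty+\min_l\|u_l\|_\infty=\|w\|_\infty+\|\min(|u_1|,|u_2|)\|_\infty\les\E(u)^{1/\te}.\qedhere
\]
\end{proof}

\begin{theorem}[Theorem~\ref{Ethm}~(ii)]\label{thm:BV}
If~\eqref{HBV} holds, there is $\bar u\in S(\Om)$ such that
\[
\|u-\bar u\|_\infty+|\nabla(u-\bar u)|(\Om)\les\E(u)^{1/\te}.
\]
\end{theorem}

\begin{proof}
Let $U_l\Subset\Om_l$ be intervals, let $U=U_1\times U_2$, and take a pair of grids from Lemma~\ref{lem:grid}. For $e_1\in E_1$, put
\[
\beta_1(e_1):=\Big(\sum_{e_2\in E_2}\om(e_1,e_2)\Big)^{1/\te},
\]
and define $\beta_2$ on $E_2$ symmetrically. Then
\[
M:=\sum_{E_1}\beta_1+\sum_{E_2}\beta_2\les\F^{1/\te}.
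\]
For $\te>1$ this is H\"older's inequality, since $\#E_l\les1/h_1$ and $n-P=1-\te$. For $\te\le1$ it follows from the superadditivity of $t\mapsto t^{1/\te}$. We decompose $u$ on $V_1\times V_2$ by~\eqref{dec}, with any vertex as base point.

\emph{Step 1. The function $w$.} By~\eqref{HBV}, both $(P-1,1)$ and $(1,P-1)$ belong to $\Pi$. Apply Lemma~\ref{lem:weights} with $\pp=(P-1,1)$, the first sequence being a single edge $e_1$. This gives $\Delta(e_1,\{x_2,y_2\})\le8\beta_1(e_1)$ for all $x_2,y_2\in V_2$. So on every row, $w$ changes by at most $16\beta_1(e_1)$ along $e_1$. The same argument applies to columns. Hence the total variation of $w$ along any row or column is at most $16M$.

\emph{Step 2. One of $u_1$, $u_2$ has total variation at most $17M$.} This is clear if $u_1$ changes by at most $17\beta_1(e_1)$ along every edge $e_1$. Otherwise, by Step~1, there is an edge $e_1$ such that $a(e_1,e_2)>\beta_1(e_1)$ for all $e_2\in E_2$. The definition of $\beta_1$ then gives
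\[
\sum_{e_2\in E_2}b(e_1,e_2)^{\te_2}\le\beta_1(e_1)^{\te_2},
\]
also when $\beta_1(e_1)=0$. Since $\te_2\le1$, we get $\sum_{e_2}b(e_1,e_2)\le\beta_1(e_1)\le M$. Thus $u$ has variation at most $M$ along a column through an endpoint of $e_1$. By Step~1, $u_2$ has variation at most $17M$.

\emph{Step 3. Passage to the limit.} Along a subsequence of grids, Step~2 always selects the same function, say $u_1$. The function $u_1+w$ vanishes at the base point, and has variation at most $33M$ along each row and column. So $v:=(u_1+w)\circ\pi$ satisfies
\[
\|v\|_{L^\infty(U)}+|\nabla v|(U)\les\F^{1/\te},
\]
and $u\circ\pi-v$ depends only on $x_2$. By compactness in $BV(U)$, a subsequence of the functions $v$ converges almost everywhere to some $v_U$. Then $u-v_U\in S(U)$ and $\|v_U\|_\infty+|\nabla v_U|(U)\les\E(u)^{1/\te}$. The constant does not depend on $U$. We let $U$ increase to $\Om$ and conclude by compactness in $BV_{loc}(\Om)$.
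\end{proof}

\begin{theorem}[Theorem~\ref{Fthm}]\label{thm:Lq}
Estimate~\eqref{Lq} holds for $\kappa>\kappa^*$. It holds for $\kappa=\kappa^*$ if~\eqref{exc} is not satisfied.
\end{theorem}

\begin{proof}
\emph{Step 1. Choice of the exponents.} We claim that there are admissible pairs $(q_1,q_2)$ and $(q_1',q_2')$ such that
\begin{equation}\label{pairs}
\frac q{q_1}+\max\Big(1,\frac q{q_2}\Big)\le\frac\kappa\te,\qquad
\frac q{q_2'}+\max\Big(1,\frac q{q_1'}\Big)\le\frac\kappa\te.
\end{equation}
By symmetry it suffices to find the first pair. Take $\pp\in\Pi$ with $\kappa_1(\pp)\le\kappa^*$, and set
\[
\te/q_1:=\gamma_1(\pp),\qquad\te/q_2:=\max\big(\gamma_2(\pp),\min(1,\te/q)\big).
\]
This pair satisfies~\eqref{pairs} with $\kappa=\kappa^*$, and it is admissible unless $p_1=n_1\ge2$. In that case, if $\kappa>\kappa^*$, we replace $q_1$ by a large finite number.

It remains to consider the case where $\kappa=\kappa^*$ and $\{\kappa_1\le\kappa^*\}$ consists of a single point $\pp$, with $p_1=n_1\ge2$. We show that~\eqref{exc} then holds. We have $P\ge3$, so $\te\ge2$, and the largest value of the first coordinate on $\Pi$ is $\min(\te,1+\te_1)$. If this value is $n_1$, then~\eqref{exc} holds.

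Otherwise we can increase $p_1$ within $\Pi$. This keeps $\gamma_1=0$ and makes $\kappa_1>\kappa^*\ge\te$. By continuity, $q\gamma_2(\pp)=\kappa^*$. Choose $\pp'\in\Pi$ with $\kappa_2(\pp')\le\kappa^*$. Then $q\gamma_2(\pp')\le\kappa^*-\te$, so $\pp'\ne\pp$. The convex function $q(\gamma_1+\gamma_2)$ is at most $\kappa^*$ at $\pp$ and at $\pp'$, hence on the segment between them. If $\kappa^*>\te$, this function coincides with $\kappa_1$ near $\pp$, which contradicts the uniqueness of $\pp$. Therefore
\[
\te=\kappa^*=q\gamma_2(\pp)=q(n-1-\te)/n_2,
\]
and~\eqref{exc} holds again. This proves the claim.

\emph{Step 2. The estimate.} We normalize the measures so that each $\Om_l$ has mass $1$, and choose a representative with $|u|\le1$. Let $\delta:=\dist_{L^q}(u)\le1$, and assume $\delta>0$. By Theorem~\ref{thm:dec}, there is a base point such that~\eqref{main} holds for both pairs of Step~1. We have $|u_l|\le2$ and $|w|\le4$. We use the following elementary inequality on a probability space:
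\begin{equation}\label{interp}
\|f\|_s\gtrsim\|f\|_q^{\max(1,q/s)}\qquad\text{for }|f|\le4\text{ and }0<s\le\infty.
\end{equation}
If $\|w\|_q\ge\delta/2$, then~\eqref{interp} and~\eqref{pairs} give
\[
\E(u)^{1/\te}\gtrsim\|w\|_{\min(q_1,q_2)}\gtrsim\delta^{\max(1,\,q/q_1,\,q/q_2)}\ge\delta^{\kappa/\te}.
\]

Suppose now that $\|w\|_q<\delta/2$. Since $\|u_l+w\|_q\ge\delta$, we have $\|u_l\|_q\ge\delta/2$ for $l=1,2$. Let $\eta:=(\delta/8)^q$, and choose $t_l\ge0$ such that
\[
|\{|u_l|>t_l\}|\le\eta\le|\{|u_l|\ge t_l\}|.
\]
Then $\|\min(|u_l|,t_l)\|_q\ge\delta/2-2\eta^{1/q}=\delta/4$. If $t_1\ge t_2$, we have
\[
\min(|u_1(x_1)|,|u_2(x_2)|)\ge\un_{\{|u_1|\ge t_1\}}(x_1)\,\min(|u_2(x_2)|,t_2).
\]
By~\eqref{main}, \eqref{interp} and~\eqref{pairs}, it follows that
\[
\E(u)^{1/\te}\gtrsim\eta^{1/q_1}\,\|\min(|u_2|,t_2)\|_{q_2}\gtrsim\delta^{q/q_1+\max(1,\,q/q_2)}\ge\delta^{\kappa/\te}.
\]
If $t_2>t_1$, we exchange the roles of $u_1$ and $u_2$ and use the pair $(q_1',q_2')$. In all cases $\delta^\kappa\les\E(u)$.
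\end{proof}

\end{document}
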